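\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\underline{d}}
\newcommand{\ue}{\underline{e}}
\numberwithin{equation}{section}

\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmAp}{THEOREM A$'$}
\newtheorem*{thmB}{THEOREM B}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{The moments of Kloosterman sums over the modulus\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
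\tableofcontents

\section{Introduction}

Let $S(1,1;c)$ be the classical Kloosterman sum and, for $\alpha>0$, consider the moment
$$\sum_{c\le X}\left|\frac{S(1,1;c)}{\sqrt c}\right|^{\alpha}.$$
Hooley \cite{H} noticed that Weil's bound can be improved on average over $c$. Fouvry and Michel \cite{FM} obtained upper and lower bounds from Katz's vertical Sato--Tate law; see also Kowalski and Soundararajan \cite{KS}. Xi \cite{X} recently showed that the first moment has order $X(\log X)^{8/(3\pi)-1}$, and Jiang and Lau \cite{JL} obtained matching upper and lower bounds for general moments. These orders of magnitude are the ones predicted by the model in which the local factors of the sum are independent. It remains to prove the asymptotic formula that this model predicts. To our knowledge, no such formula is in the literature for any $\alpha>0$, either over $\mathbb Z$ or over a fixed ring $\mathbb F_q[t]$. This includes the case $\alpha=2$, which occurs in the work of Li and Sarnak \cite{LS} on the number variance. In this article we prove the formula over $\mathbb F_q[t]$, for every $q$, every $\alpha$ and Kloosterman sums in any number of variables. The problem over $\mathbb Z$ is not settled here.

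We begin with the statement. Let $k$ be a finite field with $q$ elements and characteristic $p$, and let $A=k[t]$. Write $\M_n$ for the set of monic polynomials of degree $n$ and $\PP_n$ for the irreducible ones, which we call primes. All moduli are monic. Put $|m|=q^{\deg m}$. Let $\psi$ be a non-trivial additive character of $k$, and put $\psi_\infty(\sum x_it^i)=\psi(x_{-1})$ on $k((1/t))$. Fix an integer $N\ge2$ and a non-zero $a\in A$. For $y\in(A/m)^*$ define
$$\Kl(m;y)=|m|^{-\frac{N-1}2}\sum_{x_1,\dots,x_{N-1}\in(A/m)^*}\psi_\infty\left(\frac{y\,(x_1+\dots+x_{N-1}+a\,\overline{x_1\cdots x_{N-1}})}{m}\right),$$
where the bar denotes the inverse modulo $m$. The normalized Kloosterman sum is $\Kl(m)=\Kl(m;1)$. In the second argument, a rational function with no zero or pole at the primes dividing $m$ stands for its class in $(A/m)^*$. For coprime $m_1,m_2$, the Chinese remainder theorem gives the \emph{twisted multiplicativity}
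\begin{equation}\label{tm}
\Kl(m_1m_2;y)=\Kl(m_1;y/m_2)\,\Kl(m_2;y/m_1).
\end{equation}
Thus the factor of $\Kl(m)$ at a prime $P$ dividing $m$ exactly once is $\Kl(P;P/m)$.

Let $G\subset \mathrm{SU}(N)$ be the following compact connected group:
$$G=\begin{cases}\mathrm{USp}(N)&\text{if $N$ is even},\\ \mathrm{SU}(N)&\text{if $N$ and $p$ are odd},\\ \mathrm{SO}(N)&\text{if $p=2$ and $N\ne7$ is odd},\\ G_2&\text{if $p=2$ and $N=7$}.\end{cases}$$
Let $\mu$ be the law of $\tr\, g$, for $g$ distributed according to the Haar probability measure of $G$. It is also the law of $(-1)^{N-1}\tr\, g$. The symbol $\E$ denotes the average over a finite set.

\begin{thmA}
Let $\alpha>0$. Put $\kappa=\int|x|^\alpha d\mu$ and $\sigma(m)=\E_{y\in(A/m)^*}|\Kl(m;y)|^\alpha$. As $n\to\infty$,
$$\sum_{\substack{m\in\M_n\\ m\text{ squarefree}}}|\Kl(m)|^\alpha\sim\frac{q^nn^{\kappa-1}}{\Gamma(\kappa)}\prod_P\Big(1-\frac1{|P|}\Big)^{\kappa}\Big(1+\frac{\sigma(P)}{|P|}\Big).$$
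If $p\nmid N$, then also
$$\sum_{m\in\M_n}|\Kl(m)|^\alpha\sim\frac{q^nn^{\kappa-1}}{\Gamma(\kappa)}\prod_P\Big(1-\frac1{|P|}\Big)^{\kappa}\sum_{\nu\ge0}\frac{\sigma(P^\nu)}{|P|^\nu}.$$
Both products converge absolutely and are positive.
\end{thmA}

For $N=2$ and $\alpha=1$ we have $\kappa=8/(3\pi)$. For the mean square the constant can be computed.

\begin{corollary}\label{square}
If $q$ is odd, $N=2$ and $a=1$, then
$$\lim_{n\to\infty}\ \E_{m\in\M_n}|\Kl(m)|^2=1-q^{-2}.$$
\end{corollary}

To find the order of magnitude, one may bound the factors at the largest primes pointwise, or keep only the moduli with a convenient factorization. Each of these steps loses a constant factor. An asymptotic formula requires the law of $\Kl(P;P/m)$ even when $\deg P$ is close to $n$, and the cofactor $m/P$ then takes a number of values which is only a small power of $|P|$. The horizontal laws of \cite{FLLX} do not apply. They concern Frobenius traces of a fixed sheaf, whereas our local sums involve the derivative of $P$; see \eqref{local}.

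We shall obtain this law as part of a more general statement. Let $w:\mathbb C\to[0,\infty)$ be locally H\"older continuous, with $\mu(\{w>0\})>1/2$. A \emph{weight attached to $w$} is a family of functions $W(m;\cdot):(A/m)^*\to[0,\infty)$ such that
\begin{itemize}
\item $W$ is twisted multiplicative as in \eqref{tm}, and $W(1;\cdot)=1$;
\item $W(P^\nu;y)\le C_0$ for a constant $C_0\ge1$ and all $P,\nu,y$;
\item $W(P;y)=w(\Kl(P;y))$ for $P\nmid a$.
\end{itemize}
Given such a weight, put $\kappa=\int w\,d\mu$, $\sigma(m)=\E_yW(m;y)$ and
$$\mathfrak C=\frac1{\Gamma(\kappa)}\prod_P\Big(1-\frac1{|P|}\Big)^{\kappa}\sum_{\nu\ge0}\frac{\sigma(P^\nu)}{|P|^\nu}.$$
Suppose that $m$ has only one prime factor $P$ of largest degree, counted with multiplicity. We then put $\Kl^+(m)=\Kl(P;P/m)$. Otherwise we put $\Kl^+(m)=0$.

\begin{thmAp}
For every continuous function $\Phi:\mathbb C\to\mathbb C$,
$$\lim_{n\to\infty}\frac1{q^nn^{\kappa-1}}\sum_{m\in\M_n}W(m;1)\,\Phi(\Kl^+(m))=\frac{\mathfrak C}{\kappa}\int w\Phi\,d\mu.$$
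\end{thmAp}

For $W=1$, this says that the factor of $\Kl(m)$ at the largest prime divisor of $m$ follows the Sato--Tate law $\mu$.

For $P\nmid a$, the sum $\Kl(P;y)$ equals $(-1)^{N-1}\tr\,\theta(P;y)$ for a Frobenius conjugacy class $\theta(P;y)$ in $G$. If $\rho$ is a representation of $G$, put $\chi_\rho(P;y)=\tr\,\rho(\theta(P;y))$. Call a polynomial \emph{$Y$-smooth} if its prime factors have degree at most $Y$. For $0<\eps<1/8$, let $\M_n(\eps,s)$ be the set of $m=m_0P_1\cdots P_s\in\M_n$ such that
$$m_0\text{ is $\eps n$-smooth},\qquad\deg m_0\le n/4,\qquad \eps n<\deg P_1<\dots<\deg P_s.$$
Standard arguments reduce Theorem A$'$ to the following cancellation statement.

\begin{thmB}
Let $\rho_1,\dots,\rho_s$ be irreducible representations of $G$, not all trivial. Then
$$\sum_{m\in\M_n(\eps,s)}W(m_0;m_0/m)\prod_{i=1}^s\chi_{\rho_i}(P_i;P_i/m)=o(q^nn^{\kappa-1}).$$
\end{thmB}

The proof has three steps.

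The first is geometric. The primes of a given degree are the closed points of a curve, so the correlations of two local sums, twisted by an additive character, form a family over this curve. We compute the degeneration of the family at infinity and find only even Frobenius weights. This excludes a constant part of weight $1$ and gives square-root cancellation over the primes (Proposition~\ref{primes}).

In the second step we prove Theorem B with the factors of $W$ at a bounded number of medium-sized primes omitted (Proposition~\ref{omit}). We apply the Cauchy--Schwarz inequality keeping one omitted prime inside, as in the method of Daboussi, K\'atai and Bourgain--Sarnak--Ziegler \cite{Ka,BSZ}. The inverses of the products of the other omitted primes are put over a common denominator, and the numerator is then allowed to run over a vector space. The first step yields a bound which misses the trivial one by a fixed power of $n$, and each of these other primes gains a factor $n^{1/8}$.

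The third step restores the omitted factors. Since $w\ge0$, there is a constant $c>0$ with $\int|w-c|\,d\mu<\int w\,d\mu$. A long product of local weights can therefore be approximated in $L^1$ by a sum of products, in each of which one factor is replaced by $c$. Positivity is essential here, and we obtain nothing about the sign of $\Kl(m)$ or about prime moduli.

The article is organized as follows. Section~\ref{s2} contains the properties of the local sums, followed by the sieve and mean value estimates for the global sums. Section~\ref{s3} studies the family of correlations. Theorem B is proved in Section~\ref{s4}. In Section~\ref{s5} we deduce Theorems A$'$ and A and Corollary~\ref{square}.

Throughout, implied constants may depend on $q,N,a,w,W$ and $\Phi$. We write $\omega(m)$ for the number of distinct prime factors of $m$ and $\varphi(m)=|(A/m)^*|$. We use without comment the estimates
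$$\frac{q^e}{e}-O\Big(\frac{q^{e/2}}e\Big)\le|\PP_e|\le\frac{q^e}e,\qquad\sum_{m\in\M_j}C^{\omega(m)}\le q^j(j+1)^{O_C(1)}.$$

\section{The Kloosterman sum}\label{s2}

\subsection{Local sum}

Fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. For a finite extension $E/k$, put $\psi_E=\psi\circ\mathrm{Tr}_{E/k}$. Let $\mathcal L_\psi$ be the Artin--Schreier sheaf and $\mathrm{prod}:\Gm^N\to\Gm$ the product map. The normalized Kloosterman sheaf is
$$\mathcal K=R^{N-1}\mathrm{prod}_!\,\mathcal L_\psi(x_1+\dots+x_N)\left(\tfrac{N-1}2\right).$$

\begin{proposition}\label{katz} (Deligne \cite[Th.~7.8]{D1}, Katz \cite[Th.~4.1.1, Ch.~7, Th.~11.1, Cor.~11.3]{K1}.)
\begin{enumerate}
\item The direct images $R^i\mathrm{prod}_!$ with $i\ne N-1$ vanish. The sheaf $\mathcal K$ is lisse of rank $N$ and pure of weight $0$.
\item Its slopes at $\infty$ are $1/N$. The inertia group at $0$ acts unipotently. Every lift of the geometric Frobenius to the decomposition group at $0$ has eigenvalues $q^{i-(N-1)/2}$, $0\le i<N$.
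\item Its geometric and arithmetic monodromy groups are both the complexification of $G$.
\end{enumerate}
\end{proposition}

Each $x\in E^*$ thus has a Frobenius class $\theta_E(x)$ in $G$. Each representation $\rho$ of $G$ gives a sheaf $\rho(\mathcal K)$, pure of weight $0$, with trace function $t_\rho(x)=\tr\,\rho(\theta_E(x))$.

Let $z$ be a root of a prime $P\nmid a$, and let $E=k(z)$. Partial fractions give $\psi_\infty(x/P)=\psi_E(x(z)/P'(z))$ for $x\in A$. Hence
\begin{equation}\label{local}
\Kl(P;y)=(-1)^{N-1}\tr\,\theta(P;y),\qquad\theta(P;y):=\theta_E\left(a(z)\,\frac{y(z)^N}{P'(z)^N}\right).
\end{equation}

The next lemma is a standard estimate for sums of products (cf. \cite{FKM}). We include the proof because we need it in every characteristic.

\begin{lemma}\label{corr}
Let $\rho$ be irreducible and non-trivial, and let $c,\xi\in E^*$. Then
$$\Big|\sum_{x\in E^*}t_\rho(cx^N)\Big|\le(\dim\rho)\,|E|^{1/2}.$$
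If the order of $\xi$ exceeds $\dim\rho$, then
$$\Big|\sum_{x\in E^*}t_\rho(cx^N)\,\overline{t_\rho(c\,\xi^Nx^N)}\Big|\le(\dim\rho)^2|E|^{1/2}.$$
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the pullback of $\rho(\mathcal K)$ by $x\mapsto cx^N$. It is tame at $0$, and its slopes at $\infty$ are at most $1$. Since $G$ is connected, this pullback does not change the geometric monodromy group. So $\mathcal H$ is geometrically irreducible, of rank at least $2$. Its $H^2_c$ vanishes, and by the Euler--Poincar\'e formula its $H^1_c$ has dimension $\Sw_\infty\mathcal H\le\dim\rho$. Deligne's theorem \cite[3.3.1]{D2} gives the first bound.

The second follows in the same way unless $\mathcal H$ is geometrically isomorphic to its translate by $\xi$. In that case, being irreducible, it descends along $x\mapsto x^r$, where $r$ is the order of $\xi$. Then $r$ divides $\Sw_\infty\mathcal H$. This conductor is not zero, since the tame geometric fundamental group of $\Gm$ is abelian. Thus $r\le\dim\rho$.
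\end{proof}

\begin{lemma}\label{vert}
Let $v:\mathbb C\to\mathbb R$ be locally H\"older continuous. There is $\delta\in(0,1/2]$ such that, for $P\nmid a$,
$$\E_y\,v(\Kl(P;y))=\int v\,d\mu+O_v\big((\deg P)^{-\delta}\big).$$
\end{lemma}

\begin{proof}
Give a finite combination $\sum c_\rho\,\tr\,\rho$ of irreducible characters the norm $\sum|c_\rho|\dim\rho$. This norm is submultiplicative. By Lemma~\ref{corr}, the average of such a combination over the classes $\theta(P;y)$ differs from its Haar integral by $O(|P|^{-1/2})$ times its norm.

Put $x=(-1)^{N-1}\tr\,g$. The four functions $(N\pm\mathrm{Re}\,x)/2N$ and $(N\pm\mathrm{Im}\,x)/2N$ on $G$ have norm at most $1$. So the Bernstein polynomial of $v$ of bidegree $(J,J)$ on the square $[-N,N]^2$ has norm $O(4^J)$. It approximates $v$ within $O(J^{-\delta})$, where $2\delta\le 1$ is a H\"older exponent of $v$ on the square. Take $J=\lceil\deg P/8\rceil$.
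\end{proof}

\begin{lemma}\label{powers}
We have $|\Kl(P;y)|\le N$ for every $P$. Suppose that $p\nmid N$ and $\nu\ge2$. Then $\Kl(P^\nu;y)=0$ if $P\mid a$, and otherwise
$$\Kl(P^\nu;y)=\sum_{\substack{\xi\in A/P^\nu\\ \xi^N=a}}\gamma_\xi(y)\,\psi_\infty(Ny\xi/P^\nu),$$
where $|\gamma_\xi(y)|=1$ and $\gamma_\xi(y)$ depends on $y$ only modulo $P$. In particular $|\Kl(P^\nu;y)|\le N$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{local} if $P\nmid a$. If $P\mid a$, the sum has absolute value $|P|^{-(N-1)/2}$.

For the rest we use the usual stationary phase computation. Let $j=\lfloor\nu/2\rfloor$ and $h(x)=x_1+\dots+x_{N-1}+a/(x_1\cdots x_{N-1})$. Translating $x$ by multiples of $P^{\nu-j}$ shows that only the $x$ with $\nabla h(x)\equiv0\pmod{P^j}$ contribute. There are none if $P\mid a$. Otherwise, by Hensel's lemma, they are the points $x=(\xi,\dots,\xi)+P^jx'$, where $\xi^N=a$ in $A/P^\nu$ and $x'$ runs modulo $P^{\nu-j}$. There are at most $N$ such $\xi$, distinct modulo $P$. As $3j\ge\nu$,
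$$h(x)\equiv N\xi+P^{2j}\xi^{-1}\sum_{i\le i'}x'_ix'_{i'}\pmod{P^\nu}.$$
The polar form of the last sum has determinant $N\ne0$. So $\gamma_\xi(y)=1$ for even $\nu$, and $\gamma_\xi(y)$ is a normalized non-degenerate quadratic Gauss sum over $A/P$ for odd $\nu$.
\end{proof}

\subsection{Global sum}

Fix a weight $W$ attached to $w$. The function $\sigma$ is multiplicative by the Chinese remainder theorem, and Lemma~\ref{vert} gives
\begin{equation}\label{sig}
\sigma(P)=\kappa+O\big((\deg P)^{-\delta}\big),\qquad\sum_{P\in\PP_e}\frac{\sigma(P)}{|P|}=\frac\kappa e+O(e^{-1-\delta}).
\end{equation}
For fixed $\lambda\ge0$ and $Y\ge\max(1,4\lambda)$, it follows that
\begin{equation}\label{rankin}
\sum_{m\ Y\text{-smooth}}\frac{\sigma(m)}{\varphi(m)}\exp\Big(\frac{\lambda\deg m}Y\Big)\ll_\lambda Y^\kappa.
\end{equation}
Indeed, the left side is an Euler product. Its logarithm is at most the sum of the terms indexed by prime powers. The primes contribute $\kappa\log Y+O_\lambda(1)$, and the higher powers contribute $O(1)$ because $\exp(1/4)<\sqrt q$.

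\begin{lemma}\label{mean}
The product defining $\mathfrak C$ converges absolutely, $\mathfrak C>0$, and $\sum_{m\in\M_n}\sigma(m)\sim\mathfrak C\,q^nn^{\kappa-1}$.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{sig}. Put $x_P=(x/q)^{\deg P}$. Then
$$\sum_m\sigma(m)(x/q)^{\deg m}=H_1(x)\exp\Big(\sum_P\sigma(P)x_P\Big),$$
where $H_1$ is a product of factors $1+O(|x_P|^2)$, holomorphic for $|x|<\sqrt q$. The power series whose $j$-th coefficient is $O((1+j)^{-1-\delta})$ form a Banach algebra. By \eqref{sig}, our series is therefore $(1-x)^{-\kappa}H(x)$, with $H=\sum h_jx^j$ in this algebra. Since $1-x=\prod_P(1-x_P)$, we have $H(1)=\Gamma(\kappa)\mathfrak C$.

Let $b_j\sim j^{\kappa-1}/\Gamma(\kappa)$ be the coefficients of $(1-x)^{-\kappa}$. In $\sum_jh_jb_{n-j}$, the terms with $j\le n/2$ give $(\mathfrak C+o(1))n^{\kappa-1}$ by dominated convergence. The others give $O(n^{\kappa-1-\delta})$.
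\end{proof}

We next discard the moduli whose smooth part is large. The argument follows Shiu \cite{Sh}, whose work is applied to Kloosterman and related sums in \cite{KS,So}.

\begin{lemma}\label{tail}
Let $0<\eps<1/8$. The sum of $W(m;1)$ over the $m\in\M_n$ whose largest $\eps n$-smooth divisor has degree $>n/4$ is $O(\eps\,q^nn^{\kappa-1})$ for $n$ large. The implied constant is independent of $\eps$. The same holds for $\sigma(m)$.
\end{lemma}

\begin{proof}
Order the prime powers exactly dividing $m$ by increasing degree of the prime. Let $m'$ be the longest initial product of degree at most $n/4$, and let $P^\nu$ be the next prime power. Then $\deg P\le\eps n$.

If $\deg P^\nu>n/8$, then $\nu\ge2$. By the bound $W(m;1)\le C_0^{\omega(m)}$, such $m$ contribute at most $n^{O(1)}q^{15n/16}$. We may thus assume that $\deg m'>n/8$. Put $\lambda=16(1+\log C_0)$. If $\deg P\le4\lambda$, there are $n^{O(1)}$ possibilities for $m'$, and such $m$ contribute at most $n^{O(1)}q^{7n/8}$.

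Sort the remaining $m$ according to the number $Y=2^{-i}\eps n$, $i\ge1$, for which $Y<\deg P\le2Y$. Then $Y>2\lambda$ and $m'$ is $2Y$-smooth. The cofactor $m''=m/m'$ is prime to $m'$ and has no prime factor of degree at most $Y$. Consequently
$$W(m;1)\le C_0^{n/Y}\,W(m';1/m'').$$
By Selberg's sieve, the number of such $m''$ in an invertible class modulo $m'$ is at most
$$\frac{q^{n-\deg m'}}{|m'|}\Bigg(\sum_{\substack{f\text{ squarefree},\ \deg f\le Y\\ (f,m')=1}}\frac1{\varphi(f)}\Bigg)^{-1}\le\frac{q^{n-\deg m'}}{\varphi(m')\,Y}.$$
The sieve has no remainder term, since $2Y+\deg m'\le n-\deg m'$. Summing over the classes and applying \eqref{rankin}, we see that this value of $Y$ contributes at most
$$\frac{q^nC_0^{n/Y}}{Y}\sum_{\substack{m'\ 2Y\text{-smooth}\\ \deg m'>n/8}}\frac{\sigma(m')}{|m'|}\ll q^nY^{\kappa-1}C_0^{n/Y}\exp\Big(-\frac{\lambda n}{16Y}\Big)=q^nY^{\kappa-1}\exp\Big(-\frac nY\Big).$$
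The sum over $Y$ is $O(\eps\,q^nn^{\kappa-1})$. The same proof applies to the twisted multiplicative family $(m,y)\mapsto\sigma(m)$.
\end{proof}

Fix $\eps\in(0,1/8)$. A \emph{type} is a pair $(b,\ud)$, with $\ud=(d_1,\dots,d_s)$, such that
$$0\le b\le n/4,\qquad\eps n<d_1\le\dots\le d_s,\qquad b+d_1+\dots+d_s=n.$$
It is \emph{strict} if the $d_i$ are distinct. Its length $s$ satisfies $1\le s<1/\eps$. Let $\mathcal S_b$ be the set of $\eps n$-smooth elements of $\M_b$, and put $\PP_{\ud}=\prod_i\PP_{d_i}$. For a family of functions $f(m_0;\cdot)$ on the groups $(A/m_0)^*$, put
$$S_{b,\ud}(f)=\sum_{m_0\in\mathcal S_b}\ \sum_{(P_i)\in\PP_{\ud}}f\big(m_0;1/(P_1\cdots P_s)\big).$$

\begin{lemma}\label{prog}
Suppose that $|f(m_0;y)|\le C^{\omega(m_0)+1}$. Then
\begin{equation}\label{ap}
S_{b,\ud}(f)=|\PP_{\ud}|\sum_{m_0\in\mathcal S_b}\E_yf(m_0;y)+O_{C,\eps}(q^{9n/10}).
\end{equation}
If $f\ge0$, then
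\begin{equation}\label{ub}
\sum_{(b,\ud)}S_{b,\ud}(f)\ll_\eps\frac{q^n}n\sum_{m_0\ \eps n\text{-smooth}}\frac{\E_yf(m_0;y)}{|m_0|}+O_{C,\eps}(q^{19n/20}).
\end{equation}
For the sum over the types that are not strict, $q^n/n$ may be replaced by $q^n/n^2$.
\end{lemma}

\begin{proof}
Expand $f(m_0;\cdot)$ in Dirichlet characters. For a non-principal character $\chi$ modulo $m_0$, Weil's theorem gives $\sum_{P\in\PP_d}\chi(P)\ll nq^{d/2}$. The non-principal characters thus contribute at most $n^{O_{C,\eps}(1)}q^{2b+(n-b)/2}$, and $2b+(n-b)/2\le7n/8$. This proves \eqref{ap}.

For the other assertions, note that $|\PP_{\ud}|\le q^{n-b}(\eps n)^{-s}$. Given $b$ and $s$, there are at most $n^{s-1}$ choices for $\ud$, and $O_\eps(n^{s-2})$ choices with a repeated entry.
\end{proof}

\section{The family of correlations}\label{s3}

Fix an irreducible representation $\rho$ of $G$, possibly trivial. Put $\mathcal F=\rho(\mathcal K)$ and $R=(\dim\rho)^2$. Let $v_1,v_2\in A$ satisfy
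$$\deg a<\deg v_i\le H\qquad(i=1,2).$$
Let $U=\mathrm{Spec}\,A[1/(av_1v_2)]$ and $X=U\times\Gm$, with projection $\pr:X\to U$. Define $g_i:X\to\Gm$ by $g_i(z,x)=a(z)x^N/v_i(z)$. The sheaf
$$\mathcal G=g_1^*\mathcal F\otimes g_2^*\mathcal F^\vee\otimes\mathcal L_\psi(x)$$
on $X$ is lisse of rank $R$ and pure of weight $0$. On every geometric fibre of $\pr$, it is tame at $0$ and has slopes at most $1$ at $\infty$. For $z\in U(E)$, put
$$\tau_E(z)=\sum_{x\in E^*}t_\rho(g_1(z,x))\,\overline{t_\rho(g_2(z,x))}\,\psi_E(x).$$
For a prime $P\nmid av_1v_2$ with a root $z$, put $\tau(P)=\tau_{k(z)}(z)$. This does not depend on the root.

\subsection{The fibre at infinity}

Let $S=\mathrm{Spec}\,k[[1/t]]$, with generic point $\eta$, and let $\bar\eta$ be a geometric point over $\eta$. We regard $\eta$ as a point of $U$. Let $\Fr_\infty\in\mathrm{Gal}(\bar\eta/\eta)$ lift the geometric Frobenius of $k$.

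\begin{lemma}\label{inf}
The group $H^i_c(\mathbb G_{m,\bar\eta},\mathcal G)$ vanishes for $i\ne1$ and has dimension $R$ for $i=1$. All eigenvalues of $\Fr_\infty$ on it are integral powers of $q$.
\end{lemma}

\begin{proof}
Since $G\subset\mathrm{SU}(N)$, the sheaf $\mathcal F$ is a direct summand of $\mathcal K^{\otimes j}$ for some $j$. By Proposition~\ref{katz}, the representation of the decomposition group at $0$ on $\mathcal F$ has a filtration with unramified quotients. Their Frobenius eigenvalues have the form $q^{i/2}$ with $i\equiv j(N-1)\pmod 2$. The $R$ ratios $\gamma_1,\dots,\gamma_R$ of two such eigenvalues are therefore integral powers of $q$.

Extend $\mathcal G$ by zero from $\mathbb G_{m,\eta}$ to $\mathbb P^1_\eta$. Let $\mathcal N$ be its complex of nearby cycles for $\mathbb P^1_S\to S$ \cite[Exp.~XIII]{SGA7}. Proper base change gives a Galois-equivariant isomorphism
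$$R\Gamma_c(\mathbb G_{m,\bar\eta},\mathcal G)\simeq R\Gamma(\mathbb P^1_{\bar k},\mathcal N).$$
The stalk of $\mathcal N$ at a point $x_0$ is the cohomology of the Milnor fibre, that is, of the geometric generic fibre of the strict localization of $\mathbb P^1_S$ at $x_0$. There are two cases.

\begin{itemize}
\item Let $x_0\in E^*$, where $[E:k]=r$. The functions $a/v_i$ vanish at the closed point of $S$. So $g_i$ maps the henselization of $\mathbb P^1_S$ at $x_0$ to the henselization of $\mathbb A^1$ at $0$, and it maps the generic fibre to the generic point. On that generic fibre, $\mathcal G$ therefore has a filtration whose quotients are unramified twists of $\mathcal L_\psi(x)$. These extend to lisse sheaves at $x_0$. Since $\mathbb P^1_S\to S$ is smooth, hence locally acyclic,
$$\mathrm{Tr}(\Fr_\infty^r,\mathcal N_{x_0})=\psi_E(x_0)\sum_{i=1}^R\gamma_i^r.$$

\item Let $x_0\in\{0,\infty\}$. The Milnor fibre is a limit of affine curves over $\bar\eta$, so there is no cohomology in degree $\ge2$. It is connected, and contains a point at which our lisse sheaf has been extended by zero, so there is none in degree $0$. Thus $\mathcal N_{x_0}$ is a vector space $V_{x_0}$ placed in degree $1$.
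\end{itemize}

The choice of $\Fr_\infty$ descends $\mathcal N$ to $\mathbb P^1_k$. By the first case and the Grothendieck--Lefschetz formula, $\Fr_\infty^r$ has trace $-\sum_i\gamma_i^r$ on $R\Gamma_c(\mathbb G_{m,\bar k},\mathcal N)$ for every $r\ge1$. In the Grothendieck group of representations of $\Fr_\infty$, we therefore have
$$[R\Gamma_c(\mathbb G_{m,\bar\eta},\mathcal G)]=-\sum_{i=1}^R[\gamma_i]-[V_0]-[V_\infty].$$
By the Euler--Poincar\'e formula, the left side has virtual dimension $-\Sw_\infty(\mathcal G_{\bar\eta})\ge-R$. Hence $V_0=V_\infty=0$ and $\Sw_\infty(\mathcal G_{\bar\eta})=R$. All slopes at $\infty$ are then equal to $1$, so $H^2_c=0$. Since $H^0_c=0$ as well, the lemma follows.
\end{proof}

\subsection{Sum over the primes}

\begin{proposition}\label{primes}
There is a constant $C_\rho$ such that, for all $d\ge1$ and all $v_1,v_2$ as above,
$$\sum_{\substack{P\in\PP_d\\ P\nmid av_1v_2}}\tau(P)\ll_\rho H^{C_\rho}q^d.$$
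\end{proposition}

\begin{proof}
A bar denotes base change to $\bar k$. We first bound $B=\sum_i\dim H^i_c(\bar X,\mathcal G)$. The sheaf $\mathcal G$ is a direct summand of $g_1^*\mathcal K^{\otimes j}\otimes g_2^*\mathcal K^{\otimes j'}\otimes\mathcal L_\psi(x)$, for some $j,j'$ depending only on $\rho$. By the definition of $\mathcal K$ and the K\"unneth formula, the compactly supported cohomology of this sheaf is, up to shift and twist, that of $\mathcal L_\psi(x+\sum x_{l,i})$ on the affine variety with equations
$$x'x\,(av_1v_2)(z)=1,\qquad v_{(l)}(z)\,x_{l,1}\cdots x_{l,N}=a(z)x^N\quad(1\le l\le j+j').$$
Here $v_{(l)}=v_1$ for $l\le j$ and $v_{(l)}=v_2$ otherwise. When the numbers of variables and equations are fixed, Katz \cite[Th.~12]{K2} bounds the sum of the compactly supported Betti numbers of such an Artin--Schreier sheaf by a polynomial in the degrees. Thus $B\ll_\rho H^{C_\rho}$.

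Next put $\mathcal V^i=R^i\pr_!\mathcal G$. We have $\mathcal V^0=0$. By Lemma~\ref{inf}, $\mathcal V^1$ has generic rank $R$ and $\mathcal V^2$ has finite support. The Leray spectral sequence gives $H^4_c(\bar X,\mathcal G)=0$ and an exact sequence
\begin{equation}\label{leray}
H^2_c(\bar X,\mathcal G)\to H^0_c(\bar U,\mathcal V^2)\to H^2_c(\bar U,\mathcal V^1)\to H^3_c(\bar X,\mathcal G)\to0.
\end{equation}
The third term is the space of geometric coinvariants of $\mathcal V^1_{\bar\eta}$, twisted by $(-1)$, and Frobenius acts on these coinvariants through $\Fr_\infty$. By Lemma~\ref{inf}, the Frobenius eigenvalues on $H^3_c(\bar X,\mathcal G)$ are integral powers of $q$. Deligne's theorem bounds the eigenvalues on $H^i_c$ by $q^{i/2}$, so those on $H^3_c$ are at most $q$. All eigenvalues, in all degrees, thus have absolute value at most $q$. For $E$ of degree $d$ over $k$, we obtain
$$\Big|\sum_{z\in U(E)}\tau_E(z)\Big|\le Bq^d.$$

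It remains to remove the $z$ that do not generate $E$. There are at most $2q^{d/2}$ of them. Outside the support of $\mathcal V^2$ we have $|\tau_E(z)|\le Rq^{d/2}$. By \eqref{leray}, this support has at most $B+R$ geometric points, and at those $|\tau_E(z)|\le Rq^d$. The non-generators thus contribute $O_\rho((B+1)q^d)$. The generators count each prime $d$ times.
\end{proof}

\section{Omitted prime factors}\label{s4}

Fix $\eps$, $s$ and $\rho_1,\dots,\rho_s$ as in Theorem B. Implied constants in this section may depend on them. For $m_1=P_1\cdots P_s$ with $\deg P_1<\dots<\deg P_s$, put
$$\chi(m_1;y)=\prod_{i=1}^s\chi_{\rho_i}(P_i;yP_i/m_1).$$
Let $K\ge1$ be an integer, to be chosen independently of $n$, and let $\beta=1/(4K+4)$. Consider the disjoint ranges of integers
$$I_0=(n^{2/3},n^{3/4}],\qquad I_j=(n^{j\beta},n^{(j+1)\beta}]\quad(1\le j\le K).$$
The elements of $I_1,\dots,I_K$ are at most $n^{1/4}$. For each $j\ge0$, the sum $\sum_{e\in I_j}1/e$ tends to infinity with $n$.

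\subsection{The sum with omitted factors}

Consider the following data:
\begin{itemize}
\item degrees $e_j\in I_j$ for $0\le j\le K$;
\item integers $0\le b\le n/4$ and $\eps n<d_1<\dots<d_s$, whose sum $d=b+\sum_id_i$ equals $n-\sum_je_j$;
\item a set $\mathcal S\subset\mathcal S_b$, no element of which has a prime factor of degree $e_0,\dots,e_K$;
\item for $m_0\in\mathcal S$, a function $f(m_0;\cdot)$ on $(A/m_0)^*$ with $|f(m_0;y)|\le C_1^{\omega(m_0)}$.
\end{itemize}
Let $\mathcal Q\subset\M_d$ be the set of products $m=m_0m_1$, where $m_0\in\mathcal S$ and $m_1=P_1\cdots P_s$ with $P_i\in\PP_{d_i}$. For such an $m$, put
$$F(m;y)=f(m_0;y/m_1)\,\chi(m_1;y/m_0).$$

\begin{proposition}\label{omit}
For each $C_1\ge1$ there is a constant $C_2$, \emph{independent of $K$}, with the following property. For each $K$, all sufficiently large $n$ and all data as above,
$$\Big|\sum_{m\in\mathcal Q}\ \E_{\pi_0\in\PP_{e_0}}\cdots\E_{\pi_K\in\PP_{e_K}}\,F\Big(m;\frac1{\pi_0\cdots\pi_K}\Big)\Big|\le q^d\,n^{C_2-K/8}.$$
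\end{proposition}

\begin{proof}
In this proof the exponents $O(1)$ may depend on $C_1$, but not on $K$. We take $n$ large in terms of $K$.

For $1\le j\le K$, choose a set $\mathcal B_j\subset\PP_{e_j}$ with $\lceil n^{1/4}\rceil$ elements. By averaging over these choices, it suffices to prove the bound with $\pi_j$ restricted to $\mathcal B_j$ for $j\ge1$. Let $L$ be the product of all primes in $\mathcal B_1\cup\dots\cup\mathcal B_K$, and let $h=\deg L$. Then $h\le n^{3/5}$. The polynomials $g=L/(\pi_1\cdots\pi_K)$, with $\pi_j\in\mathcal B_j$, are distinct and have degree less than $h$. There are at least $n^{K/4}$ of them.

Extend $F(m;\cdot)$ by zero to $A/m$. By the Cauchy--Schwarz inequality and positivity, the square of the absolute value to be bounded is at most $q^dn^{-K/4}V$, where
$$V=\sum_{m\in\mathcal Q}\ \sum_{\substack{g\in A\\ \deg g<h}}\Big|\E_{\pi\in\PP_{e_0}}F\Big(m;\frac g{L\pi}\Big)\Big|^2.$$
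So it is enough to show that
\begin{equation}\label{V}
V\le q^dn^{O(1)}.
\end{equation}

Expand the square to get $V=\E_{\pi,\pi'}V(\pi,\pi')$. The diagonal $\pi=\pi'$ contributes at most $q^{d+h}n^{O(1)}/|\PP_{e_0}|$. This is acceptable because $e_0>n^{2/3}$ and $h\le n^{3/5}$. From now on, fix $\pi\ne\pi'$.

Let $u$ run over all polynomials of degree less than $d-h$. For $m\in\M_d$ and $\deg x<d$, the average $\E_u\psi_\infty(ux/m)$ is $1$ if $\deg x<h$, and $0$ otherwise. Hence
$$V(\pi,\pi')=\E_u\sum_{m\in\mathcal Q}\ \sum_{x\in(A/m)^*}F\Big(m;\frac x{L\pi}\Big)\overline{F\Big(m;\frac x{L\pi'}\Big)}\,\psi_\infty\Big(\frac{ux}m\Big).$$
Put $x_0=x/m_1\bmod m_0$ and $x_i=xP_i/m\bmod P_i$. Then $x/m\equiv x_0/m_0+\sum_ix_i/P_i$ modulo $A$, and the variables separate:
$$V(\pi,\pi')=\E_u\,T_0(u)T_1(u)\cdots T_s(u),$$
where
\begin{align*}
T_0(u)&=\sum_{m_0\in\mathcal S}\ \sum_{x\in(A/m_0)^*}f\Big(m_0;\frac x{L\pi}\Big)\overline{f\Big(m_0;\frac x{L\pi'}\Big)}\,\psi_\infty\Big(\frac{ux}{m_0}\Big),\\
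T_i(u)&=\sum_{P\in\PP_{d_i}}\ \sum_{x\in(A/P)^*}\chi_{\rho_i}\Big(P;\frac x{L\pi}\Big)\overline{\chi_{\rho_i}\Big(P;\frac x{L\pi'}\Big)}\,\psi_\infty\Big(\frac{ux}P\Big)\qquad(i\ge1).
\end{align*}

\emph{The term $u=0$.} Trivially $|T_0(0)|\le q^{2b}n^{O(1)}$ and $T_i(0)\ll q^{2d_i}$. Choose $i$ with $\rho_i$ non-trivial, and let $z$ be a root of $P\in\PP_{d_i}$. For $1\le r\le\dim\rho_i$, the polynomial $\pi^r-\pi'^r$ is non-zero and has degree less than $\eps n$. So $\xi=\pi(z)/\pi'(z)$ has order greater than $\dim\rho_i$. By \eqref{local} and Lemma~\ref{corr}, $T_i(0)\ll q^{3d_i/2}$. The contribution of $u=0$ to $V(\pi,\pi')$ is therefore at most
$$q^{h-d}\,q^{2d-\eps n/2}\,n^{O(1)}\le q^d.$$

\emph{The terms $u\ne0$.} Let $i\ge1$. At most $1/\eps$ primes $P\in\PP_{d_i}$ divide $u$, and each contributes $O(q^{d_i})$ to $T_i(u)$. For any other $P$, with a root $z$, take $u(z)x(z)/P'(z)$ as a new variable. By \eqref{local}, the inner sum in $T_i(u)$ becomes the sum $\tau(P)$ of Section~\ref{s3}, for
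$$\rho=\rho_i,\qquad v_1=(uL\pi)^N,\qquad v_2=(uL\pi')^N.$$
These polynomials have degree greater than $\deg a$ and at most $Nn$. Proposition~\ref{primes} gives
$$|T_i(u)|\le q^{d_i}n^{O(1)}\qquad(u\ne0,\ i\ge1).$$

We estimate $T_0$ in mean square. The reduced fractions $x/m_0$ that occur in it are distinct modulo $A$. The difference of two of them has a denominator of degree at most $2b$, and $2b\le d-h$. So the characters $u\mapsto\psi_\infty(ux/m_0)$ are distinct, and
$$\E_u|T_0(u)|^2\le q^b\sum_{m_0\in\M_b}C_1^{4\omega(m_0)}\le q^{2b}n^{O(1)}.$$
The terms $u\ne0$ thus contribute at most $q^{b+\sum d_i}n^{O(1)}=q^dn^{O(1)}$ to $V(\pi,\pi')$. This proves \eqref{V}.
\end{proof}

\subsection{Restoring the factors}

As $c\to0^+$, the function $(|w-c|-w)/c$ is bounded by $1$ in absolute value. It tends to $-1$ where $w>0$ and to $1$ where $w=0$. Since $\mu(\{w>0\})>1/2$, we can fix $c>0$ with $\int|w-c|\,d\mu<\kappa$. By Lemma~\ref{vert}, there is $\vartheta\in(0,1)$ such that
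\begin{equation}\label{median}
\E_y|W(P;y)-c|\le\vartheta\,\sigma(P)
\end{equation}
for all $P$ of sufficiently large degree.

For a monic $m_0$, let $m_0[e]$ be its largest divisor composed of primes of degree $e$. Put
$$W_e=W_e(m_0;y)=W\big(m_0[e];\,y\,m_0[e]/m_0\big).$$
Then $W(m_0;y)=\prod_eW_e$. For $y$ uniform in $(A/m_0)^*$, the $W_e$ are independent, with means $\sigma(m_0[e])$.

Let $J_j(m_0)$ be the set of $e\in I_j$ for which $m_0[e]$ is a prime. Put
$$\Pi_j=\prod_{e\in J_j(m_0)}W_e,\qquad R_j=\prod_{e\in J_j(m_0)}(W_e-c),$$
and let $W_*$ be the product of the $W_e$ for which $e$ lies in no $J_j(m_0)$. Thus $W=W_*\Pi_0\cdots\Pi_K$. We approximate $W$ by
$$W^\sharp=W_*\prod_{j=0}^K(\Pi_j-R_j).$$

\begin{lemma}\label{approx}
For fixed $K$, we have $\sum_{(b,\ud)}S_{b,\ud}(|W-W^\sharp|)=o(q^nn^{\kappa-1})$.
\end{lemma}

\begin{proof}
By \eqref{median} and independence, $\E_y|R_j|\le\vartheta^{|J_j(m_0)|}\,\E_y\Pi_j$ for $n$ large. In particular $\E_y|\Pi_j-R_j|\le2\,\E_y\Pi_j$. From the identity
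$$W-W^\sharp=W_*\sum_{j=0}^K\Big(\prod_{i<j}(\Pi_i-R_i)\Big)R_j\prod_{i>j}\Pi_i$$
we get
$$\E_y|W-W^\sharp|\le2^K\sigma(m_0)\sum_{j=0}^K\vartheta^{|J_j(m_0)|}.$$

Let $Z_e=\prod_{P\in\PP_e}\sum_{\nu\ge0}\sigma(P^\nu)|P|^{-\nu}$. By \eqref{sig}, $Z_e=1+\kappa/e+O(e^{-1-\delta})$. The sum $\sum\sigma(m_0)\vartheta^{|J_j(m_0)|}/|m_0|$ over the $\eps n$-smooth $m_0$ is a product over $e\le\eps n$. Its factor at $e\notin I_j$ is $Z_e$. Its factor at $e\in I_j$ is
$$Z_e-(1-\vartheta)\sum_{P\in\PP_e}\frac{\sigma(P)}{|P|}=1+\frac{\vartheta\kappa}e+O(e^{-1-\delta}).$$
The sum is therefore
$$\ll n^\kappa\exp\Big(-(1-\vartheta)\kappa\sum_{e\in I_j}\frac1e\Big)=o(n^\kappa).$$
Since $|W^\sharp|\le2^{K+1}(C_0+c)^{\omega(m_0)}$, we can apply \eqref{ub}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $m=m_0m_1$ with $m_1=P_1\cdots P_s$. The summand in Theorem B is $W(m_0;1/m_1)\,\chi(m_1;1/m_0)$. As $\chi$ is bounded, Lemma~\ref{approx} allows us to replace $W$ by $W^\sharp$, for any fixed $K$. Let $C_2$ be the constant of Proposition~\ref{omit} for $C_1=C_0+c$, and fix $K\ge8(C_2+s+2)$.

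By telescoping,
$$\Pi_j-R_j=c\sum_{e_j\in J_j(m_0)}\ \prod_{\substack{e\in J_j(m_0)\\ e<e_j}}(W_e-c)\prod_{\substack{e\in J_j(m_0)\\ e>e_j}}W_e.$$
In the term indexed by $e_j$, the factor $W_{e_j}$ is absent.

Let $\ue=(e_0,\dots,e_K)\in\prod_jI_j$, and let $m_0'$ have no prime factor of degree $e_0,\dots,e_K$. Define $f_{\ue}(m_0';y)$ from the product $\prod_eW_e(m_0';y)$ by replacing $W_e$ with $W_e-c$ whenever $e\in J_j(m_0')$ and $e<e_j$ for some $j$. Then $|f_{\ue}(m_0';y)|\le C_1^{\omega(m_0')}$, and
$$W^\sharp(m_0;y)=c^{K+1}\sum_{\ue\in\prod_jJ_j(m_0)}f_{\ue}\Big(m_0';\frac y{\pi_0\cdots\pi_K}\Big),$$
where $\pi_j=m_0[e_j]$ and $m_0'=m_0/(\pi_0\cdots\pi_K)$.

Fix a strict type $(b,\ud)$ of length $s$ and a tuple $\ue$. Summing over the $m_0\in\mathcal S_b$ with $\ue\in\prod_jJ_j(m_0)$ is the same as summing independently over $\pi_j\in\PP_{e_j}$ and over the $m_0'\in\mathcal S_{b-\sum e_j}$ with no prime factor of degree $e_0,\dots,e_K$. (The sum is empty if $b<\sum e_j$.) Moreover
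$$f_{\ue}\Big(m_0';\frac1{m_1\pi_0\cdots\pi_K}\Big)\,\chi\Big(m_1;\frac1{m_0}\Big)=F\Big(m_0'm_1;\frac1{\pi_0\cdots\pi_K}\Big),$$
where $F$ is formed from $f_{\ue}$ as in Proposition~\ref{omit}. By that proposition, the contribution of $(b,\ud)$ and $\ue$ has absolute value at most
$$c^{K+1}\Big(\prod_j|\PP_{e_j}|\Big)q^{n-\sum e_j}\,n^{C_2-K/8}\le\frac{c^{K+1}\,q^n\,n^{-s-2}}{e_0\cdots e_K}.$$
There are at most $n^s$ types of length $s$. The total is $O_K(q^nn^{-2}(\log n)^{K+1})$, which is $o(q^nn^{\kappa-1})$.
\end{proof}

\section{From cancellation to the asymptotic formula}\label{s5}

\begin{proof}[Proof of Theorem A$'$]
Put $D_n=q^nn^{\kappa-1}$ and $\kappa_\Phi=\int w\Phi\,d\mu$. Fix $\eps\in(0,1/8)$, and let $\M_n(\eps)$ be the union of the sets $\M_n(\eps,s)$ over $s$. The function $\Phi(\Kl^+(m))$ is bounded, by Lemma~\ref{powers}.

We first restrict to $\M_n(\eps)$. Write $m=m_0m_1$, where $m_0$ is the largest $\eps n$-smooth divisor of $m$. The $m$ with $\deg m_0>n/4$ are covered by Lemma~\ref{tail}. The other $m\notin\M_n(\eps)$ belong to types that are not strict. They satisfy
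$$W(m;1)\le C_0^{1/\eps}W(m_0;1/m_1),\qquad\sigma(m)\le C_0^{1/\eps}\sigma(m_0),$$
so by Lemma~\ref{prog} and \eqref{rankin} they contribute $O_\eps(D_n/n)$. For $n$ large, we get
\begin{equation}\label{out}
\sum_{m\in\M_n\setminus\M_n(\eps)}\big(W(m;1)+\sigma(m)\big)\ll\eps D_n.
\end{equation}

Define continuous class functions on $G$ by
$$h_1(g)=w\big((-1)^{N-1}\tr\,g\big),\qquad h_2(g)=(w\Phi)\big((-1)^{N-1}\tr\,g\big).$$
Their integrals are $\kappa$ and $\kappa_\Phi$. For $m\in\M_n(\eps,s)$ and $n$ large,
$$W(m;1)\Phi(\Kl^+(m))=W(m_0;1/m_1)\ h_2\big(\theta(P_s;P_s/m)\big)\prod_{i<s}h_1\big(\theta(P_i;P_i/m)\big).$$
Let $0<\eps'<1$. By the Peter--Weyl theorem, we can approximate $h_1$ and $h_2$ uniformly within $\eps'$ by finite combinations of irreducible characters with the same integrals. By \eqref{ub} and \eqref{rankin}, this changes the sum over $\M_n(\eps)$ by $O_\eps(\eps'D_n)$.

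Expand the product of these combinations. The number of terms is bounded independently of $n$. By Theorem B, each term containing a non-trivial character contributes $o(D_n)$. By \eqref{ap}, the terms in which all characters are trivial contribute
$$\sum_{(b,\ud)\text{ strict}}\kappa^{s-1}\kappa_\Phi\,|\PP_{\ud}|\sum_{m_0\in\mathcal S_b}\sigma(m_0)+o(D_n).$$
We have $\sigma(P)=\kappa+o(1)$ uniformly for $\deg P>\eps n$. So this expression equals
$$\frac{\kappa_\Phi}\kappa\sum_{m\in\M_n(\eps)}\sigma(m)+o(D_n).$$
Together with \eqref{out} and Lemma~\ref{mean}, this gives
$$\limsup_{n\to\infty}\Big|\frac1{D_n}\sum_{m\in\M_n}W(m;1)\Phi(\Kl^+(m))-\frac{\mathfrak C\,\kappa_\Phi}{\kappa}\Big|\le O(\eps)+O_\eps(\eps').$$
Let $\eps'\to0$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The function $w(x)=|x|^\alpha$ is locally H\"older continuous. It is positive $\mu$-almost everywhere, because the trace is a non-zero real analytic function on the connected group $G$. Put $W(m;y)=|\Kl(m;y)|^\alpha$ for squarefree $m$, and $W(m;y)=0$ otherwise. By \eqref{tm} and Lemma~\ref{powers}, this is a weight attached to $w$, with $C_0=N^\alpha$. If $p\nmid N$, so is the family $|\Kl(m;y)|^\alpha$ taken over all $m$. Apply Theorem A$'$ with $\Phi=1$, and Lemma~\ref{mean} for the assertion about the products.
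\end{proof}

\begin{proof}[Proof of Corollary~\ref{square}]
Here $\kappa=1$. Let $Q=|P|$. The equation $x+1/x=x'+1/x'$ has $2Q-4$ solutions in units modulo $P$. By orthogonality, after removing the term $y=0$,
$$\sigma(P)=\frac{Q(2Q-4)-(Q-1)^2}{Q(Q-1)}=\frac{Q^2-2Q-1}{Q(Q-1)}.$$
For $\nu\ge2$, Lemma~\ref{powers} expresses $\Kl(P^\nu;y)$ as a sum of two terms of modulus $1$, indexed by $\xi=\pm1$. Their ratio is $\psi_\infty(4y/P^\nu)$ times a function of $y\bmod P$, so it has average zero. Hence $\sigma(P^\nu)=2$. The Euler factor at $P$ is
$$\Big(1-\frac1Q\Big)\Big(1+\frac{Q^2-2Q-1}{Q^2(Q-1)}+\frac2{Q(Q-1)}\Big)=1-\frac1{Q^3},$$
and $\prod_P(1-|P|^{-3})=1-q^{-2}$.
\end{proof}

\end{document}
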